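\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\hX}{\hat{X}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A Random Coding Proof of the Structure Theorem for Real--Time
Variable--Rate Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Markov source is compressed in real time, at variable rate, for a given
finite--state decoder, and the cost is a weighted sum of distortion and
codeword length. Kaspi and Merhav proved that some optimal encoder is a
deterministic function of the current source symbol and the decoder's state.
We give a short, self--contained proof, in which an arbitrary stochastic
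encoder is compared with a randomly drawn lookup table. The same argument
gives their extension of the theorem to decoders with side information.
\end{abstract}

\section{Introduction}\label{Sec:Intro}
The subject of this paper is lossy compression with no delay. An encoder
observes a finite--alphabet Markov source and, after each symbol, sends one
codeword of a prefix code over a noiseless link. A finite--state decoder,
possibly aided by side information (SI), must reproduce the symbol at once.
The encoder may randomize and may consult the entire past. The question is how
much of this freedom is needed in order to minimize a Lagrangian of the
distortion and the codeword length.

For fixed--rate codes without SI, Witsenhausen \cite{Wit} showed that the
encoder needs only the current source symbol and the state of the decoder.
Noisy channels were treated by Walrand and Varaiya \cite{WV}, with feedback,
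and by Teneketzis \cite{Ten}, without it. The latter paper also covers SI at
the decoder. Y\"uksel \cite{Yuk} allowed partially observed sources on general
alphabets, and Wood, Linder and Y\"uksel \cite{WLY} studied the infinite
horizon. Much of this literature rests on the theory of Markov decision
processes.

The variable--rate theorem is due to Kaspi and Merhav \cite{KM}. Here the
Huffman code of each stage is matched to the statistics produced by all the
encoding rules up to that stage. The cost is therefore non--linear in each
rule, and it is not evident that randomization is useless. The proof in
\cite{KM}, which is the only one we know of, modifies the encoder one stage at
a time. It uses a two--stage lemma, a three--stage lemma, a concavity lemma
for each of them, and a backward induction in which the source is regrouped
into three super--symbols. The two-- and three--stage lemmas are then proved
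again in the presence of SI.

In this work, all the stages are replaced at once. Given any encoder, we draw
a lookup table at random from its conditional output distributions. On the
average, the table reproduces at every stage the joint distribution of the
source symbol, the decoder's state and the transmitted index. If the table
were used with the codewords of the original encoder, its average cost would
thus equal the original cost, and its own Huffman codes can only do better.
Hence some table is at least as good as the original encoder. The proof
consists of one short forward induction and one inequality.

The ingredients are classical. Derman and Strauch \cite{DS} showed that the
state--action marginals of any control policy are those of a randomized Markov
policy. Making all random choices in advance is the passage from behavior
strategies to mixed strategies in Kuhn \cite{Kuhn}; see Feinberg \cite{Fei}
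for decision processes. Lemma \ref{Lem:Table} below merges these two ideas,
and is not new as a fact about controlled Markov chains. Treating the codeword
lengths as separate variables of the Lagrangian is familiar from the work of
Chou, Lookabaugh and Gray \cite{CLG}, and the exchange of an average and a
minimum also underlies the concavity lemmas of \cite{KM}. Our contribution is
the observation that one such exchange, made over whole tables, proves the
theorem.

Section \ref{Sec:Prelim} describes the model. The theorem is stated and proved
in Section \ref{Sec:NoSI}, and its version with SI in Section \ref{Sec:SI}.
Section \ref{Sec:Conclusion} contains closing remarks.

\section{Preliminaries}\label{Sec:Prelim}
We use the model of \cite{KM}. Random variables are written in upper case and
their values in lower case, $x^t$ stands for $(x_1,\ldots,x_t)$, and
$\ind{\cdot}$ is an indicator. All alphabets are finite, and $0\cdot\infty=0$.

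The source $X_1,\ldots,X_T$ is a Markov chain on $\calX$, not necessarily
homogeneous. We write $Q_1(x_1|x_0)$ for the probability of $X_1=x_1$, where
$x_0$ is a dummy symbol, and $Q_t(x_t|x_{t-1})$, $t\ge2$, for the transition
probabilities. An \emph{encoder} is a sequence $f=(f_1,\ldots,f_T)$ of
conditional distributions $f_t(y_t|x^t,y^{t-1})$ on an index set $\calY$. It
induces the joint distribution
\begin{align}
  P(x^t,y^t)=\prod_{i=1}^t Q_i(x_i|x_{i-1})\,f_i(y_i|x^i,y^{i-1}),
  \qquad t=1,\ldots,T. \label{eq:Joint}
\end{align}
The decoder starts from a fixed state $Z_0$. It is specified by memory update
functions $\{r_t\}$ and reproduction functions $\{g_t\}$:
\begin{align}
  Z_t=r_t(Y_t,Z_{t-1}),\qquad \hX_t=g_t(Y_t,Z_{t-1}).
\end{align}
The state alphabet may vary with $t$, so the case $Z_t=Y^t$ is included.

The index $Y_t$ is sent with the best prefix code for its distribution given
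$Z_{t-1}$. Let $\calA$ be the set of functions
$l:\calY\to\{0,1,2,\ldots,\infty\}$ with $\sum_y 2^{-l(y)}\le1$. For a state
$z$ of positive probability, the expected length is
\begin{align}
  L_t(z)=\min_{l\in\calA}\sum_y P(Y_t=y|Z_{t-1}=z)\,l(y), \label{eq:Length}
\end{align}
and the minimum is attained by a Huffman code for the indices of positive
conditional probability. In \cite{KM}, the length is defined separately to be
zero when $z$ determines $Y_t$. This agrees with \eqref{eq:Length}: if
$l(y)=0$, then all the other lengths are infinite, so $l$ has mean zero when
$y$ is certain and infinite mean otherwise.

Given distortion measures $\rho_t:\calX\times\hat{\calX}\to[0,\infty)$ and a
constant $\lambda>0$, the cost of stage $t$ and the overall cost are
\begin{align}
  J_t(f)=\bE\left\{\rho_t(X_t,\hX_t)+\lambda L_t(Z_{t-1})\right\},
  \qquad J(f)=\frac1T\sum_{t=1}^T J_t(f). \label{eq:Cost}
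\end{align}
An encoder is \emph{optimal} if it attains the infimum of $J$ over all
encoders.

\section{Structure Theorem -- No Side Information}\label{Sec:NoSI}
\subsection{Main result}
\begin{theorem}[{\cite[Theorem 1]{KM}}]\label{Thm:NoSI}
Let the source be Markov, and let $\{r_t\}$, $\{g_t\}$ and $\{\rho_t\}$ be
arbitrary. Then some optimal encoder is deterministic and has the form
$Y_t=\phi_t(X_t,Z_{t-1})$, $t=1,\ldots,T$.
\end{theorem}
The proof uses one lemma, which involves neither distortion nor codewords. We
state it for a general recursively updated memory $U_t$, so that it can be
used again in Section \ref{Sec:SI}. For Theorem \ref{Thm:NoSI}, $U_t$ is
simply $Z_t$.

\subsection{Random table lemma}
Fix a constant $U_0$ and functions $\{h_t\}$, and let
\begin{align}
  S_t=(X_t,U_{t-1}),\qquad U_t=h_t(S_t,Y_t). \label{eq:State}
\end{align}
Then $S_t$ is a fixed function of $(X^t,Y^{t-1})$. The range $\calS_t$ of this
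function is finite and does not depend on the encoder. A \emph{table} is a
sequence $\phi=(\phi_1,\ldots,\phi_T)$ of maps $\phi_t:\calS_t\to\calY$, which
we identify with the deterministic encoder $Y_t=\phi_t(S_t)$. There are
finitely many tables. Let $P_t^f(s,y)$ be the distribution of $(S_t,Y_t)$
under the encoder $f$, with marginal $P_t^f(s)$ and conditional $P_t^f(y|s)$.
When $P_t^f(s)=0$, we take $P_t^f(\cdot|s)$ to be uniform.

\begin{lemma}\label{Lem:Table}
Given an encoder $f$, draw a table $F$ by choosing all its entries $F_t(s)$
independently, with $\Pr\{F_t(s)=y\}=P_t^f(y|s)$. Then, with $\bE_F$ denoting
the average over this draw,
\begin{align}
  \bE_F P_t^F(s,y)=P_t^f(s,y)\qquad\text{for all }t,s,y. \label{eq:Match}
\end{align}
\end{lemma}
\begin{IEEEproof}
We use induction on $t$, with the hypothesis that $\bE_F P_t^F(s)=P_t^f(s)$
for all $s$. This holds for $t=1$, because $S_1=(X_1,U_0)$ does not depend on
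the encoder. Assume it for some $t$. The number $P_t^F(s)$ is determined by
$F_1,\ldots,F_{t-1}$, so it is independent of $F_t(s)$. Therefore
\begin{align*}
  \bE_F P_t^F(s,y)=\bE_F\left[P_t^F(s)\,\ind{F_t(s)=y}\right]
  =P_t^f(s)\,P_t^f(y|s),
\end{align*}
which is \eqref{eq:Match} at stage $t$. Next, by \eqref{eq:Joint}, the
distribution of $X_{t+1}$ given $(X^t,Y^t)$ is $Q_{t+1}(\cdot|X_t)$ under
every encoder $e$, and so
\begin{align}
  \Pr\nolimits_e\{S_{t+1}=(x',u')\}
  =\sum_{s=(x,u)}\sum_y P_t^e(s,y)\,Q_{t+1}(x'|x)\,\ind{h_t(s,y)=u'}.
  \label{eq:Step}
\end{align}
Put $e=F$ and average. By \eqref{eq:Match} at stage $t$, the right--hand side
becomes its value for $e=f$. This is the hypothesis for $t+1$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{Thm:NoSI}}
Take $U_t=Z_t$, and for $s=(x,z)$ let $d_t(s,y)=\rho_t(x,g_t(y,z))$. The
minimization in \eqref{eq:Length} is carried out separately for each $z$.
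Hence, for every encoder $f$,
\begin{align}
  J_t(f)=\min_{\{l_z\}}\sum_{s,y}P_t^f(s,y)
  \left[d_t(s,y)+\lambda l_z(y)\right], \label{eq:MinForm}
\end{align}
where the minimum is over all choices of one $l_z\in\calA$ for each decoder
state, and $z$ in the sum is the last component of $s$.

Now fix any $f$, and draw $F$ as in Lemma \ref{Lem:Table}. An average of
minima is at most the minimum of the averages, so
\begin{align}
  \bE_F J_t(F)\le\min_{\{l_z\}}\sum_{s,y}\left[\bE_F P_t^F(s,y)\right]
  \left[d_t(s,y)+\lambda l_z(y)\right]=J_t(f). \label{eq:Key}
\end{align}
(All terms are non--negative, so infinite lengths cause no difficulty.)
Averaging over $t$ gives
\begin{align}
  \min_{\phi}J(\phi)\le\bE_F J(F)\le J(f), \label{eq:Done}
\end{align}
where $\phi$ runs over the finite set of tables. Since $f$ was arbitrary, the
best table is an optimal encoder. \hfill\IEEEQED

\medskip
\noindent\textit{Discussion:}

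\noindent\textbf{1.} The main obstacle in \cite{KM} is that an encoding rule
affects the later Huffman codes through conditional distributions, which are
ratios. In \eqref{eq:MinForm}, only joint distributions appear, and
Lemma \ref{Lem:Table} matches them at all stages simultaneously. The present
cost thus never has to be weighed against the future cost, and no cost--to--go
function is needed. As usual in random coding, the draw of $F$ is only a
device of the proof. Each table is charged for its own Huffman codes, and the
resulting system uses no common randomness.

\noindent\textbf{2.} The Markov property is used only in \eqref{eq:Step}. For
a source of order $k$, include the last $k-1$ source symbols in $U_t$. The
distribution of $X_{t+1}$ given $(X^t,Y^t)$ is then a fixed function of $S_t$,
and the same proof yields an optimal encoder that depends on $Z_{t-1}$ and the
last $k$ source symbols, as in \cite{Wit} and \cite{KM}.

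\noindent\textbf{3.} Since the induction runs forward, \eqref{eq:Key} also
holds for every $t$ when $T=\infty$. Suppose that the $\rho_t$ are uniformly
bounded and that the cost is $\sum_{t\ge1}\beta^tJ_t$, with $0<\beta<1$. The
tables now form a countable product of finite sets, which is compact. The cost
is continuous on it, because $J_t(\phi)$ is uniformly bounded and depends only
on $\phi_1,\ldots,\phi_t$. A best table therefore exists, and \eqref{eq:Done}
extends Theorem \ref{Thm:NoSI} to this discounted problem.

\section{Structure Theorem -- Decoder Side Information}\label{Sec:SI}
\subsection{Preliminaries and main result}
Suppose now that the decoder also observes the output $W_t$ of a memoryless
channel $V(w|x)$ whose input is $X_t$. The encoder does not see $W_t$, so that
\begin{align}
  P(w^t|x^t,y^t)=\prod_{i=1}^t V(w_i|x_i). \label{eq:SI}
\end{align}
The decoder's state has two parts, each with a fixed initial value:
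\begin{align}
  Z_t^y&=r_t^y(Y_t,Z_{t-1}^y),\qquad Z_t^w=r_t^w(W_t,Y_t,Z_{t-1}^w),\notag\\
  \hX_t&=g_t(W_t,Y_t,Z_{t-1}^w,Z_{t-1}^y).
\end{align}
The prefix code may depend only on the part that the encoder can track.
Accordingly, the cost is given by \eqref{eq:Length} and \eqref{eq:Cost} with
$Z_{t-1}^y$ in place of $Z_{t-1}$. The encoder's knowledge of the other part is
the probability vector
\begin{align*}
  B_t(v)=P(Z_t^w=v|X^t,Y^t),
\end{align*}
where $B_0$ is the point mass at $Z_0^w$. For a deterministic encoder, this is
the same as $P(Z_t^w=v|X^t)$.

\begin{theorem}[{\cite[Theorem 6]{KM}}]\label{Thm:SI}
Let the source be Markov, and let $V$, $\{r_t^y\}$, $\{r_t^w\}$, $\{g_t\}$ and
$\{\rho_t\}$ be arbitrary. Then some optimal encoder is deterministic and has
the form $Y_t=\phi_t(X_t,B_{t-1},Z_{t-1}^y)$, $t=1,\ldots,T$.
\end{theorem}

\subsection{Proof of Theorem \ref{Thm:SI}}
It suffices to establish \eqref{eq:State} and \eqref{eq:MinForm} with
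$U_t=(B_t,Z_t^y)$. Since $Z_{t-1}^w$ is a function of $(W^{t-1},Y^{t-1})$,
equation \eqref{eq:SI} shows that under every encoder,
\begin{align}
  P(Z_{t-1}^w=v,W_t=w\,|\,X^t,Y^t)=B_{t-1}(v)\,V(w|X_t). \label{eq:Product}
\end{align}
It follows that
\begin{align*}
  B_t(v')=\sum_{v,w}B_{t-1}(v)\,V(w|X_t)\,\ind{r_t^w(w,Y_t,v)=v'}.
\end{align*}
This recursion, which also appears in \cite{KM}, does not involve the encoder,
and we use it to define $B_t$ on histories of probability zero as well. Thus
$U_t$ is a fixed function of $S_t=(X_t,B_{t-1},Z_{t-1}^y)$ and $Y_t$, as
\eqref{eq:State} requires.

By \eqref{eq:Product} again, the expected distortion of stage $t$ given
$(X^t,Y^t)$ is $d_t(S_t,Y_t)$, where for $s=(x,b,z)$ we now set
\begin{align*}
  d_t(s,y)=\sum_{v,w}b(v)\,V(w|x)\,\rho_t\bigl(x,g_t(w,y,v,z)\bigr).
\end{align*}
Hence \eqref{eq:MinForm} holds with this $d_t$. Lemma \ref{Lem:Table} gives
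\eqref{eq:Key} and \eqref{eq:Done} as before, and the best table is optimal.
\hfill\IEEEQED

\section{Conclusion}\label{Sec:Conclusion}
For a given decoder, with or without SI, the structure theorem of Kaspi and
Merhav follows from two facts. The per--stage distributions of any encoder are
those of a mixture of tables, and the cost of each stage is a minimum of linear
functions of its distribution. The argument does not depend on the particular
set $\calA$. For example, admitting real lengths gives the same theorems with
the conditional entropy of $Y_t$ in place of the Huffman length. The
refinements for infinite--memory decoders and the sliding--window bounds in
\cite{KM} are separate results, which were not treated here.

\end{document}
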